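# A short proof of the sharp operator estimates in homogenization of Schrödinger-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the operator error estimates of Birman–Suslina, Suslina and Dorodnyi for periodic Schrödinger-type systems. We also prove their sharpness in time and in smoothness. The results are obtained in full generality from one Rayleigh–Ritz estimate, without analytic perturbation theory, contour integrals or eigenvalue clusters. As a complement, we give a necessary and sufficient condition for Dorodnyi's estimate of order $(1+|\tau|^{1/2})\varepsilon$.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$ be a lattice with cell $\Omega$. Let $2r_0$ be the length of a shortest nonzero vector of the dual lattice $\widetilde\Gamma$. For a periodic function $\psi$, write $\overline\psi$ for its mean and $\psi^\varepsilon(x)=\psi(x/\varepsilon)$. Put $D=-i\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

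In $L_2(\mathbb R^d;\mathbb C^n)$ consider the operator, defined by its quadratic form,
$$\mathcal A_\varepsilon=(f^\varepsilon)^*\,b(D)^*g^\varepsilon\, b(D)\,f^\varepsilon .$$
Here $b(\xi)=\sum_l b_l\xi_l$ is an $m\times n$ matrix with $\alpha_0|\xi|^2\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2$ and $\alpha_0>0$. The square matrices $g>0$ and $f$ are periodic and may be complex, and $g^{\pm1},f^{\pm1}\in L_\infty$.

Put $Q=(ff^*)^{-1}$ and $f_0=(\overline Q)^{-1/2}$. The effective operator is $\mathcal A^0=f_0b(D)^*g^0b(D)f_0$, where $g^0$ is the usual effective matrix, recalled in §2. We study
$$\mathcal E_s(\varepsilon,\tau)=\big\|f^\varepsilon e^{-i\tau\mathcal A_\varepsilon}(f^\varepsilon)^{-1}-f_0e^{-i\tau\mathcal A^0}f_0^{-1}\big\|_{H^s(\mathbb R^d)\to L_2(\mathbb R^d)} .$$

**Known results.**

- Birman and Suslina [BS3] proved $\mathcal E_3\le C(1+|\tau|)\varepsilon$.
- Suslina [S1] showed that $H^3$ is optimal in general. She also found conditions under which $\mathcal E_2\le C(1+|\tau|)\varepsilon$.
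- Under the same conditions, Dorodnyi [D1, D2] proved $\mathcal E_2\le C(1+|\tau|^{1/2})\varepsilon$. He showed that $H^2$ and both rates of growth in $\tau$ are optimal.

These proofs use analytic branches of eigenvalues and eigenvectors, and the threshold approximations of [BS1, BS2], which come from contour integration of resolvents. They also use the cluster analysis of [S1], fourth-order identities from [VS], and a separate argument for $f\ne1$. The survey [S2] presents the same operator-theoretic approach. Meshkova [M] gave a short derivation of an $H^3$ estimate, taking resolvent estimates with corrector as input. I know of no other proof of the $H^2$ estimate or of the sharpness results in this generality.

**What is new.** The main contribution is the proof in §3 of all the results listed above, collected as Theorem 1. One lemma, proved by testing the equation twice, replaces the perturbation theory of the fibre operators. It reduces both the upper and the lower bounds to calculations with $n\times n$ matrices. The factor $f$ is absorbed into the inner product. The only outside tools are the Floquet–Bloch decomposition, the Riesz representation theorem, and the spectral theorem and min–max principle for operators with compact resolvent.

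Theorem 2 in §4 is, to my knowledge, a new result. It replaces the known sufficient conditions for Dorodnyi's estimate by a necessary and sufficient one. It is not needed for Theorem 1.

**Borrowed ideas.** Our trial functions are the classical two-scale ansatz [BLP]. Fibrewise corrector expansions are used for resolvents in [LZ]; see [CL] for the wave equation. The matrix $Y$ in Step 3 is the usual first step of a normal-form (Schrieffer–Wolff) transformation. The passage from $|\tau|$ to $|\tau|^{1/2}$ is Dorodnyi's. Obtaining lower bounds from a phase mismatch of size $\pi$ follows [S1, D1].

## 2. Cell problems and the theorem

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\alpha_0,\alpha_1,r_0$ and the $L_\infty$ norms of $g^{\pm1},f^{\pm1}$.

Equip $\mathfrak H=L_2(\Omega;\mathbb C^n)$ and $\mathfrak H_*=L_2(\Omega;\mathbb C^m)$ with the inner products
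$$(u,v)=|\Omega|^{-1}\int_\Omega v^*Qu\,dx,\qquad (w,w')=|\Omega|^{-1}\int_\Omega w'^*gw\,dx .$$
Norms and adjoints of operators on the cell refer to these products. Let $\mathfrak N\subset\mathfrak H$ be the space of constants and $P$ the orthogonal projection onto it. Put $V=\{v\in H^1_{\rm per}:Pv=0\}$. For $k\in\mathbb R^d$ define operators from $\mathfrak H$ to $\mathfrak H_*$ by
$$X_0=b(D),\qquad X_1=b(k),\qquad X=X_0+X_1 .$$
Clearly $\|X_1\|\le C|k|$. If $|k|<r_0$, then $|\beta+k|\ge r_0$ for $0\ne\beta\in\widetilde\Gamma$. Fourier series therefore give the Poincaré inequality
$$\|u-Pu\|\le\|u-\overline u\|\le C\|Xu\|,\qquad u\in H^1_{\rm per},\quad |k|<r_0. \tag{1}$$
Likewise, $\|X_0v\|$ is equivalent to the $H^1$ norm on $V$.

The correctors $Z_1,Z_2:\mathfrak N\to V$ are defined by the cell problems
$$(R_1c,X_0v)=0,\qquad (R_2c,X_0v)+(R_1c,X_1v)=0\qquad(c\in\mathfrak N,\ v\in V), \tag{2}$$
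where
$$R_1=X_0Z_1+X_1|_{\mathfrak N},\qquad R_2=X_0Z_2+X_1Z_1,\qquad R_3=X_1Z_2 .$$
By the Riesz theorem, (2) determines $Z_1$ and then $Z_2$. The operators $Z_j$ and $R_j$ are homogeneous polynomials of degree $j$ in $k$. By (1) at $k=0$, their norms are at most $C|k|^j$. Define self-adjoint operators on $\mathfrak N$, of degrees $2,3,4$ in $k$:
$$S=R_1^*R_1,\qquad N=R_1^*R_2+R_2^*R_1,\qquad T=R_1^*R_3+R_2^*R_2+R_3^*R_1 .$$

In the usual notation, $R_1=(b(D)\Lambda+1)b(k)$, where $\Lambda$ is a periodic solution of $b(D)^*g(b(D)\Lambda+1)=0$. The effective matrix is $g^0=\overline{g(b(D)\Lambda+1)}$. The first equation in (2) gives
$$S(k)=(\overline Q)^{-1}b(k)^*g^0b(k),\qquad N=R_1^*X_1Z_1+(X_1Z_1)^*R_1. \tag{3}$$

For a unit vector $\theta$, let $\gamma_1(\theta)\le\dots\le\gamma_n(\theta)$ be the eigenvalues of $S(\theta)$. Let $\Pi_j(\theta)$ be the projection onto the whole eigenspace of $\gamma_j(\theta)$. Suslina's non-crossing condition [D1, Condition 8.3] is:

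**(NC)** For every pair $j,l$, equal or not, either $\Pi_jN\Pi_l=0$ for all $\theta$, or $\gamma_j\ne\gamma_l$ for all $\theta$.

Under (NC), continuity of the $\gamma_j$ gives $\rho>0$ such that $|\gamma_j-\gamma_l|\ge\rho$ wherever $\Pi_jN\Pi_l\ne0$.

Finally, let $\gamma$ be an eigenvalue of $S(\theta)$ with eigenprojection $\Pi$. Let $G$ equal $(\gamma-S(\theta))^{-1}$ on $\operatorname{Ker}\Pi$ and $0$ on $\operatorname{Ran}\Pi$. With all operators evaluated at $\theta$, put
$$M_3=\Pi N\Pi,\qquad M_4=\Pi\,(T-\gamma Z_1^*Z_1+NGN)\,\Pi .$$

**Theorem 1.** *Let $\varepsilon>0$ and $\tau\in\mathbb R$.*

**(a)** *For $0\le s\le3$,*
$$\mathcal E_s\le C\big((1+|\tau|)\varepsilon\big)^{s/3}.$$

**(b)** *Suppose that $N\equiv0$ or that (NC) holds. In the second case $C$ may also depend on $n$ and $\rho$. Then for $0\le s\le2$,*
$$\mathcal E_s\le C\big((1+|\tau|^{1/2})\varepsilon\big)^{s/2}.$$

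**(c)** *Suppose that for some $\theta$ and $\gamma$, either $M_3\ne0$ (put $p=3$), or $M_3=0$ and $M_4\ne0$ (put $p=4$). Then for every $s\ge0$,*
$$\mathcal E_s\ge\kappa_s\min\{1,\varepsilon^{p-2}|\tau|\}^{s/p}\qquad\text{whenever }|\tau|\ge\sigma_0\varepsilon^2,$$
*where $\kappa_s,\sigma_0>0$ do not depend on $\varepsilon$ or $\tau$.*

Part (c) contains all four sharpness statements. To see this, fix $\tau\ne0$ and let $\varepsilon$ be small.

- If $p=3$, then $\mathcal E_s\ge\kappa_s(|\tau|\varepsilon)^{s/3}$. So $\mathcal E_s\le C(\tau)\varepsilon$ is false for $s<3$, and for $s=3$ it forces $C(\tau)\ge\kappa_3|\tau|$.
- If $p=4$, then $\mathcal E_s\ge\kappa_s(|\tau|^{1/2}\varepsilon)^{s/2}$. So $\mathcal E_s\le C(\tau)\varepsilon$ is false for $s<2$, and for $s=2$ it forces $C(\tau)\ge\kappa_2|\tau|^{1/2}$.

**Comparison with [D1].** Up to a constant factor, multiplication by $f$ is unitary from $L_2(\Omega)$ to $\mathfrak H$. It turns the definitions of $Z,Z_2,S,N,N_1^0$ in [D1, §1] into those of our $Z_1,Z_2,S,N,T$. The operator $N_0$ of [D1] is the direct sum of the blocks $M_3$. When $N_0=0$, the operators $\mathcal N^{(q)}$ of [D1, §1.8] are the blocks $M_4$.

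The operators $\widehat N_Q,\widehat N_{0,Q},\widehat{\mathcal N}^{(q)}_Q$ of [D1] represent the same forms in the unweighted inner product. (In the formula for the last one in [D1, §7.6], $ff^*$ should be read as the inverse of the relevant block of $Q$, as §1.8 requires.) Thus Theorem 1 contains Theorems 10.1–10.14 of [D1], with the same dependence of the constants. The estimates for the Cauchy problem in [D1, §11] follow directly from Duhamel's formula.

## 3. Proof of Theorem 1

### Step 1. Reduction to constant data on the cell

Let $A=A(k)$ be the self-adjoint operator in $\mathfrak H$ with form $\|Xu\|^2$ on $H^1_{\rm per}$. Formally, $A=Q^{-1}b(D+k)^*g\,b(D+k)$.

We use the standard Floquet–Bloch decomposition [BS1, Ch. 2]. The Gelfand transform maps $L_2(\mathbb R^d)$ unitarily onto $\int_{\mathcal B}^\oplus L_2(\Omega)\,dk$, where
$$\mathcal B=\{k:|k|<|k+\beta|\text{ for all }0\ne\beta\in\widetilde\Gamma\}.$$
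It turns $f\mathcal A_1f^{-1}$ into the family $A(k)$, and a Fourier multiplier $\phi(D)$ into the family $\phi(D+k)$.

By (3), $f_0\mathcal A^0f_0^{-1}=S(D)$. Rescaling $x$ and putting $\sigma=\tau/\varepsilon^2$, we get
$$\mathcal E_s=\operatorname*{ess\,sup}_{k\in\mathcal B}\big\|\big(e^{-i\sigma A(k)}-e^{-i\sigma S(D+k)}\big)\langle(D+k)/\varepsilon\rangle^{-s}\big\|_{L_2(\Omega)\to L_2(\Omega)} .$$
Both exponentials have norm at most $C$. On constants, the last factor equals $\langle k/\varepsilon\rangle^{-s}$. On functions with zero mean, its norm is at most $\langle r_0/\varepsilon\rangle^{-s}$, since $|\beta+k|\ge|\beta|/2\ge r_0$ for $\beta\ne0$. The ball $|k|<r_0$ lies in $\mathcal B$. Hence
$$C^{-1}\Delta\le\mathcal E_s\le C\Delta+C\langle r_0/\varepsilon\rangle^{-s}, \tag{4}$$
where
$$\Delta=\operatorname*{ess\,sup}_{|k|<r_0}\ \langle k/\varepsilon\rangle^{-s}\delta(k,\sigma),\qquad \delta(k,\sigma)=\max_{c\in\mathfrak N,\ \|c\|=1}\|e^{-i\sigma A(k)}c-e^{-i\sigma S(k)}c\|\le2 .$$

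### Step 2. The Rayleigh–Ritz estimate

Let $0<t=|k|<r_0$. The operator $A$ has compact resolvent. Let $\lambda_1\le\lambda_2\le\dots$ be its eigenvalues, with orthonormal eigenfunctions $\varphi_j$. Let $F$ be the orthogonal projection onto the $A$-invariant space $\mathfrak F=\operatorname{span}(\varphi_1,\dots,\varphi_n)$.

The Rayleigh quotient of $A$ is at most $Ct^2$ on $\mathfrak N$. By (1), it is at least $1/C$ on $V$. So $\lambda_n\le Ct^2$ and $\lambda_{n+1}\ge1/C$ by min–max. Using (1) again, and $\lambda_{n+1}\|c-Fc\|^2\le\|Xc\|^2$, we obtain for $u\in\mathfrak F$ and $c\in\mathfrak N$
$$\|Au\|\le Ct^2\|u\|,\qquad\|u-Pu\|\le Ct\|u\|,\qquad\|c-Fc\|\le Ct\|c\|. \tag{5}$$

**Lemma.** *For every $u\in\mathfrak F$,*
$$\big\|(1+Z_1^*Z_1)PAu-(S+N+T)Pu\big\|\le Ct^5\|u\| .$$

*Proof.* Put $W=1+Z_1+Z_2:\mathfrak N\to H^1_{\rm per}$. Then $XW=R_1+R_2+R_3$. Since $V\perp\mathfrak N$,
$$W^*W=1+Z_1^*Z_1+O(t^3),\qquad (XW)^*XW=S+N+T+O(t^5). \tag{6}$$
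For $c\in\mathfrak N$ and $v\in V$, the cell problems (2) cancel the terms of degrees one and two in $(XWc,Xv)$. So by (1),
$$|(XWc,Xv)|=|(R_2c,X_1v)+(R_3c,Xv)|\le Ct^3\|c\|\,\|Xv\|. \tag{7}$$

First test with $r=u-WPu\in V$. Since $r\perp\mathfrak N$,
$$\|Xr\|^2=(Au-PAu,r)-(XWPu,Xr).$$
As $Au\in\mathfrak F$, (5) gives $\|Au-PAu\|\le Ct^3\|u\|$. By (1) and (7), the right side is at most $Ct^3\|u\|\|Xr\|$. Thus for every $u\in\mathfrak F$,
$$\|u-WPu\|+\|X(u-WPu)\|\le Ct^3\|u\|. \tag{8}$$

Next test with $Wc$, where $c\in\mathfrak N$ and $\|c\|=1$:
$$(Au,Wc)=(Xu,XWc).$$
On the left, replace $Au$ by $WPAu$. By (8) applied to $Au$, the error is $O(t^5)\|u\|$. On the right, replace $u$ by $WPu$. By (7) and (8), the error $(Xr,XWc)$ is $O(t^6)\|u\|$. Therefore
$$W^*W\,PAu=(XW)^*XW\,Pu+O(t^5)\|u\|.$$
Now use (6) and $\|PAu\|\le Ct^2\|u\|$. ∎

### Step 3. Upper bounds

Let $H,H'$ be self-adjoint operators in finite-dimensional spaces, and let $J$ be a linear map between these spaces. Differentiating $e^{i\sigma H'}Je^{-i\sigma H}$ in $\sigma$ gives
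$$\|Je^{-i\sigma H}-e^{-i\sigma H'}J\|\le|\sigma|\,\|JH-H'J\|. \tag{9}$$

Take $H=A|_{\mathfrak F}$, $H'=S+N$ and $J=P|_{\mathfrak F}$. By the Lemma, $\|JH-H'J\|\le Ct^4$. For a unit vector $c\in\mathfrak N$ and $u=Fc$, (5) gives
$$e^{-i\sigma A}c=Pe^{-i\sigma A}u+O(t),\qquad c=Pu+O(t).$$
So (9) yields
$$\|e^{-i\sigma A}c-e^{-i\sigma(S+N)}c\|\le C(t+|\sigma|t^4). \tag{10}$$
It remains to remove $N$.

*Case (a).* By (9) with $J=1$, removing $N$ costs at most $|\sigma|\|N\|$. Hence
$$\delta\le C(t+|\sigma|t^3)\le C(1+|\tau|)\,\varepsilon\,\langle k/\varepsilon\rangle^3. \tag{11}$$

*Case (b).* If $N\equiv0$, there is nothing to remove. Under (NC), use an orthonormal basis in which $S(k)=\operatorname{diag}(t^2\gamma_j)$. Put
$$Y_{jl}=\frac{N_{jl}(k)}{t^2(\gamma_l-\gamma_j)}\quad\text{if }N_{jl}(k)\ne0,\qquad Y_{jl}=0\quad\text{otherwise}.$$
Then $YS-SY=N$, and comparing Hilbert–Schmidt norms gives $\|Y\|\le C\sqrt n\,t/\rho$. With $J=1+Y$ we have $JS-(S+N)J=-NY$. By (9), with $C$ now depending also on $n$ and $\rho$,
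$$\|e^{-i\sigma S}-e^{-i\sigma(S+N)}\|\le2\|Y\|+|\sigma|\|NY\|\le C(t+|\sigma|t^4).$$
Under either hypothesis, therefore, $\delta\le C(t+|\sigma|t^4)$. Since $\delta\le2$ and $\min\{1,x\}\le x^{1/2}$,
$$\delta\le C(t+|\sigma|^{1/2}t^2)\le C(1+|\tau|^{1/2})\,\varepsilon\,\langle k/\varepsilon\rangle^2. \tag{12}$$

Put $q=s/3$ in case (a) and $q=s/2$ in case (b). Then $\delta\le2\delta^q$ and $\langle r_0/\varepsilon\rangle^{-s}\le(\varepsilon/r_0)^q$. Inserting (11) or (12) into (4) proves (a) and (b).

### Step 4. Lower bounds

In this step constants may depend on the operator and on $\theta,\gamma$. The symbols $S,N,T,Z_1$ without an argument denote values at $\theta$. Choose a unit vector $\zeta=\Pi\zeta$ with $M_p\zeta=\mu\zeta$ and $\mu\ne0$. Let $h>0$ be small, and let $k$ be any point of the ball $|k-h\theta|<h^4$.

By (5), $\|F\zeta\|^2\ge1/2$. So one of $\varphi_1,\dots,\varphi_n$, call it $\varphi$, satisfies
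$$|(c,\zeta)|=|(\varphi,\zeta)|\ge(2n)^{-1/2},\qquad c:=P\varphi. \tag{13}$$
Write its eigenvalue as $\lambda=h^2(\gamma+\eta)$, where $\eta=O(1)$. Apply the Lemma to $\varphi$. Replacing $k$ by $h\theta$ in the polynomial matrices there costs $O(h^5)$. Dividing by $h^2$, we get
$$(\gamma-S)c+\eta c=hNc+h^2\big(T-(\gamma+\eta)Z_1^*Z_1\big)c+O(h^3). \tag{14}$$

Take the inner product of (14) with $\zeta$. The first term drops out, and (13) gives $\eta=O(h)$. Applying $G$ to (14) gives
$$c-\Pi c=hGNc-\eta\,G(c-\Pi c)+O(h^2).$$
Thus $c-\Pi c=O(h)$, and then $c=\Pi c+hGN\Pi c+O(h^2)$. Insert this into the right side of (14), and take the inner product with $\zeta$ again:
$$\eta\,(c,\zeta)=(c,\ hM_3\zeta+h^2M_4\zeta)+O(h^3).$$
By (13), for both $p=3$ and $p=4$,
$$\lambda=\gamma h^2+\mu h^p+O(h^{p+1}).$$

Now define $h$ by $|\sigma\mu|h^p=\pi$. It is as small as required if $|\sigma|\ge\sigma_0$ with $\sigma_0$ large. Then
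$$e^{-i\sigma\lambda}=-e^{-i\sigma\gamma h^2}+O(h),\qquad e^{-i\sigma S(k)}\zeta=e^{-i\sigma\gamma h^2}\zeta+O(h).$$
The second relation follows from (9), because $|\sigma|\,\|S(k)-h^2S\|=O(h^{5-p})$. Hence, for $\sigma_0$ large,
$$\delta(k,\sigma)\ge\big|\big(e^{-i\sigma A(k)}\zeta-e^{-i\sigma S(k)}\zeta,\ \varphi\big)\big|\ge2|(\zeta,\varphi)|-Ch\ge(2n)^{-1/2}.$$
This holds on a whole ball of values of $k$, on which $|k|\le2h$. So (4) gives $\mathcal E_s\ge C^{-1}\langle2h/\varepsilon\rangle^{-s}$. Since
$$(h/\varepsilon)^p=\frac{\pi}{|\mu|\,\varepsilon^{p-2}|\tau|},$$
part (c) follows. This completes the proof of Theorem 1. ∎

## 4. Complement: the exact condition for the improved estimate

**Theorem 2.** *The estimates of Theorem 1(b) hold with some constant independent of $\varepsilon$ and $\tau$ if and only if there is $K$ such that*
$$\|\Pi_j(\theta)N(\theta)\Pi_l(\theta)\|\le K\,|\gamma_j(\theta)-\gamma_l(\theta)|^{1/2}\qquad\text{for all }j,l,\theta. \tag{15}$$

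*Proof.* Write $S=S(\theta)$ and $N=N(\theta)$.

*Sufficiency.* Use an orthonormal basis in which $S=\operatorname{diag}(\gamma_j)$. Let $x$ be a unit eigenvector of $S+tN$ with eigenvalue $\lambda$, so that
$$(\lambda-\gamma_j)x_j=t\sum_lN_{jl}x_l .$$
Put $y_j=|\lambda-\gamma_j|^{1/2}|x_j|$. By (15), $|N_{jl}|\le K(|\lambda-\gamma_j|^{1/2}+|\lambda-\gamma_l|^{1/2})$. Hence
$$|y|^2\le t\sum_{j,l}|N_{jl}||x_j||x_l|\le2Kt\sum_{j,l}y_j|x_l|\le2nKt\,|y|.$$
Since $|e^{i\phi}-1|^2\le2|\phi|$ for real $\phi$, it follows that for real $\omega$,
$$\|(e^{-i\omega(S+tN)}-e^{-i\omega S})x\|^2=\sum_j|e^{-i\omega\lambda}-e^{-i\omega\gamma_j}|^2|x_j|^2\le2|\omega|\,(2nKt)^2 .$$
Summing over an orthonormal basis of such eigenvectors gives
$$\|e^{-i\omega(S+tN)}-e^{-i\omega S}\|\le(2n)^{3/2}Kt\,|\omega|^{1/2}.$$
Take $\omega=\sigma t^2$. Together with (10) and $\delta\le2$, this gives (12), and Step 3 concludes as before.

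*Necessity.* Use the estimate with $s=2$, together with (4) and (10) at $k=\varepsilon\xi$. For $\tau>0$, $\varepsilon<r_0/2$ and almost every $|\xi|<2$, we obtain
$$\|e^{-i\tau(S(\xi)+\varepsilon N(\xi))}-e^{-i\tau S(\xi)}\|\le C'\big((1+\tau^{1/2})\varepsilon+\tau\varepsilon^2\big),$$
with $C'$ independent of $\xi,\tau,\varepsilon$. By continuity this holds at $\xi=\theta$. Divide by $\varepsilon$ and let $\varepsilon\to0$:
$$\Big\|\int_0^\tau e^{i\omega S}Ne^{-i\omega S}\,d\omega\Big\|\le C'(1+\tau^{1/2}).$$
The $(j,l)$ block of this integral is $\Pi_jN\Pi_l\int_0^\tau e^{i\omega\nu}d\omega$, where $\nu=\gamma_j-\gamma_l$. If $\nu=0$, letting $\tau\to\infty$ gives $\Pi_jN\Pi_l=0$. Otherwise, the choice $\tau=\pi/|\nu|$ gives
$$2\|\Pi_jN\Pi_l\|\le C'\big(|\nu|+(\pi|\nu|)^{1/2}\big).$$
As $\nu$ is bounded, (15) follows. ∎

**Example.** We show that (15) is strictly weaker than (NC), and strictly stronger than the vanishing of all blocks $M_3$.

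Take $d=2$, $n=3$, $\Gamma=(2\pi\mathbb Z)^2$, $\psi=\frac12\sin x_1$ and $0<a\le1$. Let $b(D)u=(Du_1,Du_2,Du_3)$, and let $g$ correspond to the energy density
$$|Du_1|^2+|Du_2|^2+|D_1u_1+D_2u_2|^2+|D_1u_2|^2+\frac{a}{1+\psi'}|D_1u_3|^2+|D_2u_3|^2 .$$
Let $e_j$ be the standard basis vectors and $E_{jl}$ the matrix units. Put $Q=1+\psi(E_{13}+E_{31})$ and $f=Q^{-1/2}$, so that $\overline Q=1$.

The first corrector is $Z_1c=ik_1c_3(\psi e_3-\frac18e_1)$. Indeed, this choice makes $gR_1c$ constant and $\overline{QZ_1c}=0$. By (3), on the unit circle,
$$S=(1+L)\oplus\big(1-(1-a)\theta_1^2\big),\qquad L=\begin{pmatrix}\theta_1^2&\theta_1\theta_2\\ \theta_1\theta_2&1\end{pmatrix},\qquad N=\frac{i\theta_1}{8}(E_{31}S-SE_{13}).$$
The matrix $N$ only couples the two blocks of $S$, and it vanishes when $\theta_1=0$. Since $\det L=\theta_1^4$, the two blocks have disjoint spectra when $\theta_1\ne0$. So every $M_3$ vanishes.

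As $\theta_1\to0$, the smaller eigenvalue of $L$ is $\ell\sim\theta_1^4$, with a unit eigenvector $v\to e_1$. The coupling is $|(Ne_3,v)|\sim|\theta_1|/8$, and the corresponding gap is $\ell+(1-a)\theta_1^2\to0$. Thus (NC) fails for every $a$.

- If $a<1$, then (15) holds, because $\|N\|\le C|\theta_1|$ and the spectra of the two blocks are at least $(1-a)\theta_1^2$ apart. So the improved estimate holds.
- If $a=1$, then (15) fails, and so does the improved estimate.
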